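\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Improved convergence by compactness of networks]{Improved convergence for planar bubble clusters:\\ a proof by compactness of networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the improved convergence theorem of Cicalese, Leonardi and Maggi for almost-minimizing planar clusters. The boundaries of such clusters contain no small loops. They therefore have a bounded number of edges, and the Arzel\`a--Ascoli theorem applies to them as parametrized graphs. A count of branches shows that the limit parametrization is one-to-one, and an explicit change of variable on each edge produces the required almost-normal diffeomorphisms. The regularity of the clusters is proved along the way, by three direct comparisons.
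\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
When almost-minimizers of perimeter converge in $L^1$ to a smooth set, their boundaries are eventually $C^1$-small normal graphs over the limit boundary. This fact reduces many stability questions to the study of small smooth perturbations; see for instance \cite{CL}. For clusters the limit has junctions, which may move, and normal graphs no longer suffice. Cicalese, Leonardi and Maggi \cite{CLM} found the right substitute in the plane: diffeomorphisms that are normal away from the junctions, and whose tangential part is bounded by the displacement of the junctions. Their theorem underlies the sharp stability inequalities for planar double bubbles \cite{CLM2} and honeycombs \cite{CM}, and was extended to $\R^3$ in \cite{LM}. The purpose of this paper is to prove the planar theorem, in its full form, by a short and elementary argument.

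\subsection{The improved convergence theorem}
We follow the terminology of \cite{CLM}. A planar \emph{$N$-cluster} $\E$ consists of sets $\E(1),\dots,\E(N)\subset\R^2$ of locally finite perimeter and positive area, with negligible pairwise intersections. It is \emph{bounded} if these sets are. We let $\E(0)$ be the complement of their union, and put
\[
P(\E;A)=\frac12\sum_{h=0}^NP(\E(h);A)\,,\qquad
\d(\E,\F)=\frac12\sum_{h=0}^N|\E(h)\Delta\F(h)|\,,
\]
and $P(\E)=P(\E;\R^2)$. Each set of locally finite perimeter is normalized so that its topological boundary is the support of its perimeter measure. With $\pa^*$ denoting the reduced boundary, we write
\[
\pa\E=\bigcup_{h=1}^N\pa\E(h)\,,\qquad
\pa^*\E=\bigcup_{h=1}^N\pa^*\E(h)\,,\qquad
\Sigma(\E)=\pa\E\setminus\pa^*\E\,.
\]
Let $B_{x,r}$ be the open disk of center $x$ and radius $r$. The cluster $\E$ is \emph{$(\Lambda,r_0)$-minimizing} if
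\begin{equation}\label{min}
P(\E;B_{x,r})\le P(\F;B_{x,r})+\Lambda\,\d(\E,\F)
\end{equation}
for all $x\in\R^2$, $r<r_0$, and all $N$-clusters $\F$ that agree with $\E$ outside a compact subset of $B_{x,r}$.

We call $\E$ a \emph{$C^{m,1}$-cluster} if $\pa\E$ is a locally finite union of connected embedded $C^{m,1}$-curves $\gamma_i$, closed as sets and with possibly empty boundary, whose interior points make up $\pa^*\E$ and whose end-points make up $\Sigma(\E)$. The $C^1$ and $C^{1,1}$ norms of a map on $\pa\E$ or $\pa^*\E$ are the suprema of its norms on the single curves. A \emph{$C^{1,1}$-diffeomorphism} between the boundaries of two $C^{1,1}$-clusters $\E$ and $\E'$ is a homeomorphism $f:\pa\E\to\pa\E'$ with $f(\Sigma(\E))=\Sigma(\E')$ such that $f$ and $f^{-1}$ have finite $C^{1,1}$ norm. Finally, $\boldsymbol\tau_\E v=v-(v\cdot\nu_\E)\nu_\E$ is the tangential part of a vector field $v$, where $\nu_\E$ is a unit normal to $\pa^*\E$.

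\begin{theorem}[{\cite[Theorem 1.5]{CLM}}]\label{thm main}
Let $\Lambda\ge0$, $r_0>0$, and let $\E$ be a bounded planar $C^{2,1}$-cluster. There are $\mu_0,C_0>0$, depending only on $\Lambda$ and $\E$, for which the following holds. Let $\E_k$ be $(\Lambda,r_0)$-minimizing clusters with $\d(\E_k,\E)\to0$, and let $0<\mu<\mu_0$. Then, from some index $k(\mu)$ on, there are $C^{1,1}$-diffeomorphisms $f_k:\pa\E\to\pa\E_k$ satisfying
\begin{gather}
\|f_k\|_{C^{1,1}(\pa\E)}\le C_0\,,\qquad
\lim_{k\to\infty}\|f_k-\Id\|_{C^1(\pa\E)}=0\,,\label{main1}\\
\|\boldsymbol\tau_\E(f_k-\Id)\|_{C^1(\pa^*\E)}
\le\frac{C_0}{\mu}\,\|f_k-\Id\|_{C^0(\Sigma(\E))}\,,\label{main2}\\
\boldsymbol\tau_\E(f_k-\Id)=0\quad\text{on }
\{x\in\pa\E:\dist(x,\Sigma(\E))\ge\mu\}\,.\label{main3}
\end{gather}
\end{theorem}

\subsection{The argument and its relation to earlier work}
The proof in \cite{CLM}, the only one we know of, proceeds from local to global. De Giorgi's regularity criterion and an infiltration lemma give normal graphs away from $\Sigma(\E)$. Monotonicity, blow-ups and the classification of minimizing cones give the convergence of the singular sets. Junctions, curves and conormals are then matched one by one. Finally, the graphs are extended up to the junctions by a construction for manifolds with boundary, \cite[Theorem 3.1]{CLM}, which rests on Whitney's extension theorem and a uniform implicit function theorem. (That construction works in every dimension and has other applications. We neither use it nor reprove it.)

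We avoid all of these steps by passing to the limit in the whole boundary at once. The sets $\pa\E_k$ are trivalent graphs with bounded curvature, and the absence of small loops bounds the number of their edges. Along a subsequence they are thus parametrized by a single abstract graph $G$, and the parametrizations converge in $C^1$ to a map $\Phi:G\to\R^2$. A priori $\Phi$ could collapse edges or identify distinct points. But a tree with $v$ trivalent vertices has $v+2$ outgoing branches, so the convergence of perimeters gives
\[
\lim_{r\to0^+}\frac{\H^1(\pa\E\cap B_{y,r})}{r}=\sum_T\big(v(T)+2\big)\,,
\]
where $T$ runs over the components of $\Phi^{-1}(y)$ and $v(T)$ is the number of vertices in $T$. For $y\in\pa\E$ the left-hand side is $2$ or $3$, and so the fiber is one point. This identity yields at the same time the equality of the topological types and the convergence of junctions, curves and tangents. What remains is a change of variable on an interval.

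Several ingredients are borrowed. The structure of planar minimizers is classical; see \cite{Mo1,Mo2}, \cite[Section 30.3]{Ma} and, in the present setting, \cite[Theorem 5.2]{CLM}. We prove it again because we need a uniform bound on the number of junctions. The comparisons with chords and with Steiner trees are standard in that theory. Giving a small region to the neighbor with which it shares the most boundary is the ``no-islands'' argument of Franceschi, Pratelli and Stefani \cite{FPS}, a relative of the infiltration lemma \cite[Lemma 30.2]{Ma}. Absence of loops is combined with slicing to obtain finite trees in the work of Paolini and Stepanov on the Steiner problem \cite{PS}. Limits of networks with collapsed edges are familiar from the network flow \cite{MNPS}. Lastly, the cut-off of the tangential displacement at scale $\mu$ is taken from \cite{CLM}, and a normal graph is composed with a tangential change of variable also in Zhang's recent work on double bubbles \cite[Lemma 3.2]{Zh}.

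\subsection{Organization of the paper}
Section \ref{sec prel} lists the facts we quote, none of which involves minimality. Section \ref{sec curves} contains the change of variable on a single curve. In section \ref{sec structure} we describe the boundary of one almost-minimizing cluster, and in section \ref{sec conv} we prove Theorem \ref{thm main}.

\section{Notation and preliminaries}\label{sec prel}

\subsection{Sets of finite perimeter and clusters}
The \emph{label} of a cluster $\E$ is the function $u_\E$ equal to $h$ on $\E(h)$. It is locally constant off $\pa\E$, and is not a.e.\ constant near any point of $\pa\E$. Moreover $\d(\E,\F)=|\{u_\E\ne u_\F\}|$. Besides the lower semicontinuity of perimeter on open sets, we use the following textbook facts.

\begin{enumerate}
\item[(a)] A set of locally finite perimeter has density $1/2$ on its reduced boundary. Up to $\H^1$-null sets, the reduced boundary of the union, intersection or difference of two such sets lies in the union of their reduced boundaries \cite[Chapters 15 and 16]{Ma}.

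\item[(b)] Up to $\H^1$-null sets, $\pa^*\E(h)$ is the disjoint union of the \emph{interfaces} $\E(h,j)=\pa^*\E(h)\cap\pa^*\E(j)$, $j\ne h$. Hence $P(\E;A)=\H^1(A\cap\pa^*\E)$ \cite[Proposition 29.4]{Ma}.

\item[(c)] An open set whose boundary lies in a closed set $K$ with $\H^1(K)<\infty$ has finite perimeter \cite[Proposition 3.62]{AFP}. By (b), a label that is locally constant off $K$ thus has perimeter at most $\H^1(K)$.

\item[(d)] Given $\E$, $\F$ and $x$, for a.e.\ $t>0$ the label equal to $u_\F$ in $B_{x,t}$ and to $u_\E$ elsewhere has locally finite perimeter, and its perimeter on $\pa B_{x,t}$ is $\H^1(\{u_\E\ne u_\F\}\cap\pa B_{x,t})$ \cite[Theorem 16.16]{Ma}.
\end{enumerate}

We also need the decomposition of a planar boundary into simple closed curves.

\begin{theorem}[{\cite[Corollary 1]{ACMM}}]\label{thm jordan}
If $E\subset\R^2$ has finite area and finite perimeter, then $\pa^*E$ agrees, up to an $\H^1$-null set, with the union of at most countably many rectifiable Jordan curves whose lengths add up to $P(E)$.
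\end{theorem}

\subsection{Curves and networks}\label{sec networks}
A \emph{network} is a compact set $K\subset\R^2$, homeomorphic to a finite graph, in which every point has degree at least two. Here the \emph{degree} of a point is the number of branches issuing from it. The \emph{vertices} are the points of degree at least three. The \emph{edges} are the closures of the components of $K$ minus its vertices. An edge either joins two vertices, possibly equal, or is a Jordan curve containing no vertex.

Let $\gamma:I\to\R^2$ parametrize by arc length a compact connected embedded $C^{1,1}$-curve, where $I=[0,\ell]$ or $I=\R/\ell\Z$. In \cite{CLM} the norms of a map $f$ on the curve are defined through Euclidean distances and the tangential gradient, which is $(f\circ\gamma)'\otimes\gamma'$. Since $\gamma$ is bi-Lipschitz and $\gamma'$ is Lipschitz, the $C^1$ and $C^{1,1}$ norms of $f$ are equivalent to those of $f\circ\gamma$ on $I$, with constants depending only on the curve. We work with the latter.

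\section{Almost-normal parametrizations of curves}\label{sec curves}

The next lemma is the only place where the $C^{2,1}$-regularity of the limit is needed.

\begin{lemma}\label{lem curve}
Let $\gamma:I\to\R^2$ parametrize by arc length a compact connected embedded $C^{2,1}$-curve of length $\ell$, and let $M\ge0$. There is $C=C(\gamma,M)$ with the following property. Suppose that $c_k\in C^{1,1}(I;\R^2)$, $|c_k''|\le M$, $c_k\to\gamma$ in $C^1$, and $0<\mu<\min\{1,\ell/2\}$. Then for $k$ large there are increasing $C^{1,1}$-diffeomorphisms $\varphi_k$ of $I$ such that $F_k=c_k\circ\varphi_k$ and $w_k=(F_k-\gamma)\cdot\gamma'$ satisfy
\begin{gather}
\|F_k\|_{C^{1,1}}\le C\,,\qquad F_k\to\gamma\ \text{ in }C^1\,,\label{curve1}\\
\|w_k\|_{C^1}\le \frac{C}{\mu}\,\eta_k\,,\qquad
w_k(s)=0\ \text{ if }\dist(s,\pa I)\ge\mu\,.\label{curve2}
\end{gather}
Here $\eta_k=\max_{\pa I}|c_k-\gamma|$, with $\eta_k=0$ if $\pa I=\emptyset$.
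\end{lemma}

\begin{proof}
If $I=[0,\ell]$, extend $\gamma$ to a regular $C^{2,1}$-curve on a slightly larger interval. Let $\nu\in C^{1,1}$ be a unit normal along $\gamma$. The $C^{1,1}$-map $(s,t)\mapsto\gamma(s)+t\nu(s)$ is injective on the compact set $I\times\{0\}$ and has invertible differential there. It thus has a $C^{1,1}$ inverse on a neighborhood of $\gamma(I)$. The first component $\Pi$ of this inverse satisfies
\begin{equation}\label{proj}
\Pi(\gamma(s))=s\,,\qquad \big(y-\gamma(\Pi(y))\big)\cdot\gamma'(\Pi(y))=0\,.
\end{equation}
For $k$ large let $\sigma_k=\Pi\circ c_k$. Then $\sigma_k\to\Id$ in $C^1$ and $|\sigma_k''|\le C$. So, for $k$ large, $\sigma_k$ is an increasing diffeomorphism onto its image, and $|(\sigma_k^{-1})''|\le C$.

If $I$ is a circle, then $\sigma_k(I)=I$ and we set $\theta_k=\Id$. Otherwise $\sigma_k(I)=[a_k,\ell+b_k]$ with $|a_k|+|b_k|\le C\eta_k$. In this case we fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and set
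\[
\theta_k(s)=s+a_k\,\chi\Big(\frac s\mu\Big)+b_k\,\chi\Big(\frac{\ell-s}\mu\Big)\,.
\]
In both cases $\theta_k(s)=s$ when $\dist(s,\pa I)\ge\mu$, and
\begin{equation}\label{theta}
\|\theta_k-\Id\|_{C^1}\le C\,\frac{\eta_k}\mu\,,\qquad
|\theta_k''|\le C\,\frac{\eta_k}{\mu^2}\,.
\end{equation}
As $\eta_k\to0$, for $k$ large $\theta_k$ is an increasing diffeomorphism of $I$ onto $\sigma_k(I)$ with $|\theta_k''|\le1$. We define
\[
\varphi_k=\sigma_k^{-1}\circ\theta_k\,.
\]
Then $\varphi_k\to\Id$ in $C^1$ and $|\varphi_k''|\le C$, which gives \eqref{curve1}.

By construction $\Pi\circ F_k=\theta_k$. Hence \eqref{proj} gives $(F_k-\gamma\circ\theta_k)\cdot(\gamma'\circ\theta_k)=0$, and therefore
\begin{equation}\label{w}
w_k=(\gamma\circ\theta_k-\gamma)\cdot\gamma'
-(F_k-\gamma\circ\theta_k)\cdot(\gamma'\circ\theta_k-\gamma')\,.
\end{equation}
In particular $w_k(s)=0$ wherever $\theta_k(s)=s$. For any map $A$ of class $C^{1,1}$, the identity
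\[
(A\circ\theta_k-A)'=(\theta_k'-1)\,A'\circ\theta_k+(A'\circ\theta_k-A')
\]
shows that $\|A\circ\theta_k-A\|_{C^1}\le C\|A\|_{C^{1,1}}\|\theta_k-\Id\|_{C^1}$. We apply this to $A=\gamma$ and $A=\gamma'$. The other two factors in \eqref{w} are bounded in $C^1$, so \eqref{curve2} follows from \eqref{theta}.
\end{proof}

\section{Almost-minimizing clusters in the plane}\label{sec structure}

In this section we assume
\begin{equation}\label{standing}
P(\E)<\infty\,,\qquad \pi r_0^2<|\E(h)|<\infty\quad\text{for }h=1,\dots,N\,.
\end{equation}
The lower bound on the areas only ensures that changing the label in a disk of radius less than $r_0$ again produces an $N$-cluster. We fix $\delta\in(0,r_0)$ with $N\Lambda\delta\le1$.

\begin{theorem}\label{thm structure}
Let $\E$ be a $(\Lambda,r_0)$-minimizing cluster satisfying \eqref{standing}, and let $K=\pa\E$. Then:
\begin{enumerate}
\item[(i)] $K$ is a finite union of Jordan curves, $P(\E;A)=\H^1(K\cap A)$ for all Borel sets $A$, and every Jordan curve in $K$ has diameter at least $\delta$;
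\item[(ii)] $K$ is a network with at most $16P(\E)/\delta$ vertices;
\item[(iii)] the arc-length parametrization $\gamma$ of each edge is $C^{1,1}$ up to its ends, with $|\gamma''|\le8\Lambda$;
\item[(iv)] every vertex has degree three, and the set of vertices is $\Sigma(\E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step one: there are no small loops.} Let $\Gamma$ be a Jordan curve with $\H^1(\Gamma\setminus\pa^*\E)=0$. We claim that $\diam\Gamma\ge\delta$. If not, the region $U$ enclosed by $\Gamma$ is compactly contained in a disk $B_{x,\delta}$. By (c), $U$ has finite perimeter. Choose $h\in\{0,\dots,N\}$ so that $W=U\cap\E(h)$ has positive area.

By (a) and (b), $\H^1$-a.e.\ point of $\pa^*W$ lies in $\Gamma\cup\pa^*\E(h)$, and hence on an interface. One of the two chambers at this interface is $\E(h)$, because $W\subset\E(h)$ has density $1/2$ at the point. So for some $j\ne h$ the set $S=\pa^*W\cap\E(h,j)$ satisfies $\H^1(S)\ge P(W)/N$.

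Now give $W$ the label $j$. By (a), this creates no new reduced boundary, up to null sets. It removes $S$, since $\E(j)\cup W$ has density one there. By \eqref{min} and the divergence theorem,
\[
\frac{P(W)}N\le\Lambda|W|
=\frac\Lambda2\int_{\pa^*W}(y-x)\cdot\nu_W\,d\H^1(y)
\le\frac{\Lambda\delta}2\,P(W)\,.
\]
As $P(W)>0$ and $N\Lambda\delta\le1$, this is impossible, and the claim is proved.

Apply Theorem \ref{thm jordan} to $\E(h)$, $h=1,\dots,N$. By the claim each of the curves has length at least $\delta$, so there are finitely many. Their union is then the support of the perimeter measure of $\E(h)$, that is, $\pa\E(h)$. In particular $\H^1(K\setminus\pa^*\E)=0$, and the claim applies to every Jordan curve in $K$. This proves (i).

\medskip

\noindent\emph{Step two: counting the vertices.} Fix $x\in\R^2$. By the coarea inequality,
\begin{equation}\label{coarea}
\int_{\delta/4}^{\delta/2}\#(K\cap\pa B_{x,t})\,dt\le\H^1(K\cap B_{x,\delta/2})\,.
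\end{equation}
Take $t\in(\delta/4,\delta/2)$ such that $Z=K\cap\pa B_{x,t}$ is finite, and let $X=K\cap\overline{B_{x,t}}$. By (i), $X$ contains no Jordan curve. Each of the finitely many Jordan curves forming $K$ therefore leaves the closed disk, and $X$ is the union of $Z$ and finitely many simple arcs with end-points in $Z$.

Two of these arcs meet in a subarc, in a point, or not at all, since otherwise their union would contain a Jordan curve. Cutting all the arcs at the end-points of these intersections, we see that $X$ is a finite graph. It has no cycles, and its points in $B_{x,t}$ have degree at least two. Thus $X$ is a forest whose leaves lie in $Z$.

Since $x$ is arbitrary and $K$ is compact, $K$ is a network. Let $V$ be the set of its vertices. A finite forest has at least as many leaves as points of degree three or more, so $\#(V\cap B_{x,\delta/4})\le\#Z$. By \eqref{coarea},
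\[
\frac\delta4\,\#(V\cap B_{x,\delta/4})\le\H^1(K\cap B_{x,\delta/2})\,.
\]
Integrating over $x\in\R^2$ gives $\#V\le16P(\E)/\delta$, which is (ii).

\medskip

\noindent\emph{Step three: comparison with chords.} Let $x\in K\setminus V$, and let $\Gamma\subset K$ be a Jordan curve through $x$. As $x$ has degree two, $K$ and $\Gamma$ agree near $x$. By the Jordan--Schoenflies theorem, $x$ has arbitrarily small neighborhoods which $\Gamma$ cuts into exactly two connected pieces. Hence, in a small disk $B$ centered at $x$, we have $K\cap B=\Gamma\cap B$, and the label takes one value $h$ inside $\Gamma$ and one value $j$ outside. Since $x\in\pa\E$, we have $h\ne j$.

Let $\gamma:[a,b]\to\Gamma\cap B$ be a subarc parametrized by arc length. Let $H\subset B$ be its convex hull, and write
\[
\ell=b-a\,,\qquad \gamma(b)-\gamma(a)=c\,e\ \ (c>0,\ |e|=1)\,,\qquad
\omega=\int_a^b|\gamma'-e|\,.
\]
Replacing the subarc by its chord turns $\Gamma$ into a closed curve $\Gamma'$, not necessarily simple. Give each point of $B\setminus\Gamma'$ the label $h$ or $j$ according as the winding number of $\Gamma'$ around it is odd or even. The winding numbers of $\Gamma$ and $\Gamma'$ agree outside $H$, so the label changes only in $H$. By (c) and \eqref{min}, $\ell-c\le\Lambda|H|$.

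The width of $H$ is at most $\ell$ in the direction $e$, and at most $\omega$ in the orthogonal direction. Thus $|H|\le\ell\omega$, and by the Cauchy--Schwarz inequality
\[
\omega^2\le\ell\int_a^b|\gamma'-e|^2=2\ell(\ell-c)\le2\Lambda\ell^2\omega\,.
\]
So $\omega\le2\Lambda\ell^2$. For $[a,b]=[s-t,s+t]$ this gives
\[
|\gamma(s+t)-2\gamma(s)+\gamma(s-t)|
=\Big|\int_s^{s+t}(\gamma'-e)-\int_{s-t}^s(\gamma'-e)\Big|\le8\Lambda t^2\,.
\]
Dividing by $t^2$ and letting $t\to0$, we find $|\gamma''|\le8\Lambda$ in the sense of distributions in the interior of every edge. Hence $\gamma'$ is Lipschitz up to the ends, and (iii) holds.

\medskip

\noindent\emph{Step four: comparison with a Steiner tree.} Let $p\in V$ have degree $m\ge3$. By (iii), the branches at $p$ have unit tangents $\tau_1,\dots,\tau_m$ at $p$. For $r$ small, $K\cap\overline{B_{p,r}}$ consists of $m$ arcs from $p$, which meet the circle only at their distinct end-points $q_1,\dots,q_m$, and $(q_i-p)/r\to\tau_i$ as $r\to0$. The total length of these arcs is at least $mr$.

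Suppose that two of the $\tau_i$ form an angle smaller than $2\alpha$, where $0<\alpha<\pi/3$. Since $2\cos\alpha>1$, we can fix $\varepsilon\in(0,1)$ so small that
\[
\kappa=2-\varepsilon-2\sqrt{1-2\varepsilon\cos\alpha+\varepsilon^2}>0\,.
\]
For $r$ small, two consecutive points on the circle, say $q_1$ and $q_2$, span a sector of angle smaller than $2\alpha$. Let $z$ be the point of its bisector with $|z-p|=\varepsilon r$. The segments $[p,z]$, $[z,q_1]$, $[z,q_2]$ and $[p,q_i]$, $i\ge3$, form a tree of length at most $(m-\kappa)r$. This tree divides $B_{p,r}$ into $m$ regions, each adjacent to one arc of $\pa B_{p,r}\setminus K$. Give each region the label of its arc. By (c) and \eqref{min}, $\kappa r\le\Lambda\pi r^2$, which is false for $r$ small.

All the angles between the $\tau_i$ are therefore at least $2\pi/3$. So $m=3$ and the angles equal $2\pi/3$. By step three the three sectors at $p$ carry different labels. Every chamber then has density $0$ or $1/3$ at $p$, and $p\notin\pa^*\E$ by (a). Near a point of $K\setminus V$, instead, $K$ is a $C^1$-curve separating two different chambers, so the point lies in $\pa^*\E$. This proves (iv).
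\end{proof}

\section{Improved convergence}\label{sec conv}

Let $\E$ and $\E_k$ be as in Theorem \ref{thm main}, and set $K=\pa\E$, $K_k=\pa\E_k$. Since $\E$ is bounded, it has finite perimeter. After decreasing $r_0$ and discarding finitely many $k$, we may assume that $\d(\E_k,\E)\le1$ and that $\E$ and all the $\E_k$ satisfy the area bounds in \eqref{standing}.

\subsection{Convergence of perimeters}
We begin with the usual cut-and-paste argument; compare \cite[Theorem 21.14]{Ma}.

\begin{lemma}\label{lem perimeters}
The cluster $\E$ is $(\Lambda,r_0)$-minimizing, $\sup_kP(\E_k)<\infty$, and for every bounded continuous $\zeta:\R^2\to\R$,
\begin{equation}\label{narrow}
\lim_{k\to\infty}\int_{\pa^*\E_k}\zeta\,d\H^1=\int_{\pa^*\E}\zeta\,d\H^1\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<r<r_0$, let $\F$ be a cluster that agrees with $\E$ outside $B_{x,s}$, and set $D_k=\{u_{\E_k}\ne u_\E\}$. Compare $\E_k$ with the cluster equal to $\F$ in $B_{x,t}$ and to $\E_k$ elsewhere. By (d), for a.e.\ $t\in(s,r)$,
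\[
P(\E_k;B_{x,t})\le P(\F;B_{x,t})+\H^1(D_k\cap\pa B_{x,t})
+\Lambda\big(\d(\E,\F)+|D_k\cap B_{x,t}|\big)\,.
\]
Averaging in $t$ gives
\begin{equation}\label{cut}
P(\E_k;B_{x,s})\le P(\F;B_{x,r})+\Lambda\,\d(\E,\F)
+\Big(\Lambda+\frac1{r-s}\Big)|D_k\cap B_{x,r}|\,.
\end{equation}
Letting $k\to\infty$ and then $s\to r$, we obtain \eqref{min} for $\E$ by lower semicontinuity.

Next take $\F=\E$ in \eqref{cut} and integrate over $x\in\R^2$:
\[
s^2P(\E_k)\le r^2P(\E)+r^2\Big(\Lambda+\frac1{r-s}\Big)\d(\E_k,\E)\,.
\]
Thus $P(\E_k)$ is bounded. Letting $k\to\infty$ and then $s\to r$, we get $\limsup_kP(\E_k)\le P(\E)$. Together with lower semicontinuity on open sets, this gives \eqref{narrow} by the portmanteau theorem.
\end{proof}

Theorem \ref{thm structure} now applies to $\E$ and to every $\E_k$, with the same $\delta$. Note that the $C^{2,1}$-curves $\gamma_i$ of $\E$ are exactly the edges of $K$. Indeed, the interior of $\gamma_i$ is connected, open and closed in the one-dimensional manifold $K\setminus\Sigma(\E)$.

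\subsection{Convergence of networks}
Any homeomorphism between networks maps vertices to vertices and edges onto edges. We say that a homeomorphism $g:K\to K_k$ has \emph{constant speed} if, for the arc-length parametrization $\gamma$ of each edge of $K$, the map $g\circ\gamma$ is $C^1$ and $|(g\circ\gamma)'|$ is constant.

\begin{theorem}\label{thm networks}
For $k$ large there are constant speed homeomorphisms $g_k:K\to K_k$ such that $\|g_k-\Id\|_{C^1(K)}\to0$.
\end{theorem}

\begin{proof}
Let $\varepsilon_k$ be the infimum of $\|g-\Id\|_{C^1(K)}$ over all constant speed homeomorphisms $g:K\to K_k$, with $\inf\emptyset=\infty$. We must show that $\varepsilon_k\to0$. It suffices to find, within any given subsequence, a further subsequence along which this holds.

\medskip

\noindent\emph{Step one: a limit parametrization.} The lengths $\H^1(K_k)=P(\E_k)$ are bounded. By Theorem \ref{thm structure}, $K_k$ has a bounded number of vertices, all of degree three. Each component of $K_k$ has length at least $\delta$, so the number of components is bounded too. Hence the $K_k$ fall into finitely many homeomorphism classes. Passing to a subsequence, we may assume that they are all homeomorphic to one graph $G$ with trivalent vertices. Loops, multiple edges and circles without vertices are allowed in $G$.

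Parametrize each edge $e$ of $G$ by $[0,1]$ or $\R/\Z$, and choose homeomorphisms $\Phi_k:G\to K_k$ with constant speed $\ell_k(e)$ on $e$. The numbers $\ell_k(e)$ are bounded, and $|\Phi_k''|\le8\Lambda\,\ell_k(e)^2$ on $e$. If $B$ is an open disk containing $K$, then $\H^1(K_k\setminus B)\to0$ by \eqref{narrow}. So for $k$ large every component of $K_k$ meets $B$, and the maps $\Phi_k$ are uniformly bounded.

By the Arzel\`a--Ascoli theorem, along a subsequence $\Phi_k$ converges, in $C^1$ on each edge, to a continuous map $\Phi:G\to\R^2$ with constant speed $\ell(e)\ge0$ on $e$. We pass to the limit in
\[
\int_{K_k}\zeta\,d\H^1=\sum_e\ell_k(e)\int_e\zeta(\Phi_k(t))\,dt
\]
by means of \eqref{narrow}, and conclude that for every Borel set $A\subset\R^2$
\begin{equation}\label{measure}
\H^1(K\cap A)=\sum_e\ell(e)\,\big|\{t\in e:\Phi(t)\in A\}\big|\,.
\end{equation}

\medskip

\noindent\emph{Step two: counting the branches.} Call an edge $e$ \emph{collapsed} if $\ell(e)=0$, and fix $y\in\R^2$. On the other edges $\Phi$ is a $C^1$ immersion. The fiber $\Phi^{-1}(y)$ thus consists of some collapsed edges and finitely many further points. It contains no cycle of $G$, because each $\Phi_k$ maps a cycle onto a Jordan curve, which has diameter at least $\delta$.

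Let $T$ be a component of the fiber, and let $v=v(T)$ be the number of vertices of $G$ in $T$. If $v=0$, then $T$ is an interior point of an edge, and two branches of $G$ leave it. If $v\ge1$, then $T$ is a tree with $v-1$ edges, and the number of branches leaving it is $3v-2(v-1)$. In both cases there are exactly $v+2$ branches.

None of these branches lies on a collapsed edge, since a collapsed edge that meets $T$ is contained in $T$. Along a branch starting at $t_0\in e$ we therefore have $|\Phi(t)-y|=(1+o(1))\,\ell(e)|t-t_0|$ with $\ell(e)>0$. So the branch contributes $r+o(r)$ to the right-hand side of \eqref{measure} for $A=B_{y,r}$. Outside any neighborhood of the fiber, $\Phi$ stays at positive distance from $y$. Hence
\begin{equation}\label{count}
\sum_T\big(v(T)+2\big)=\lim_{r\to0^+}\frac{\H^1(K\cap B_{y,r})}r=
\begin{cases}
0&\text{if }y\notin K\,,\\
2&\text{if }y\in K\setminus\Sigma(\E)\,,\\
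3&\text{if }y\in\Sigma(\E)\,,
\end{cases}
\end{equation}
where the second equality comes from Theorem \ref{thm structure} applied to $\E$.

By \eqref{count}, the fiber is empty if $y\notin K$. If $y\in K$, it has exactly one component, with $v\le1$, and is thus a single point. So no edge is collapsed, and $\Phi$ is a continuous bijection of the compact space $G$ onto $K$, hence a homeomorphism. The maps $\Phi_k\circ\Phi^{-1}:K\to K_k$ are constant speed homeomorphisms, and they converge to the identity in $C^1$ on each edge. Thus $\varepsilon_k\to0$ along the subsequence.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\mu_0$ be the smallest of $1$ and the finitely many numbers $\H^1(\gamma_i)/2$. Fix $\mu\in(0,\mu_0)$, and let $g_k$ be given by Theorem \ref{thm networks}.

Let $\gamma:I\to\R^2$ parametrize an edge of $K$ by arc length. Then $c_k=g_k\circ\gamma$ is an injective constant speed parametrization of an edge of $K_k$. Every edge of $K_k$ arises in this way, so $\E_k$ is a $C^{1,1}$-cluster by Theorem \ref{thm structure}. Since $c_k\to\gamma$ in $C^1$, the speed of $c_k$ tends to $1$, and Theorem \ref{thm structure}(iii) gives $|c_k''|\le9\Lambda$ for $k$ large. We apply Lemma \ref{lem curve} with $M=9\Lambda$, and define $f_k$ on the edge by
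\[
f_k\circ\gamma=c_k\circ\varphi_k\,.
\]

Each $\varphi_k$ fixes $\pa I$. Hence $f_k=g_k$ on $\Sigma(\E)$, and the maps defined on the single edges fit together into a homeomorphism $f_k:K\to K_k$ with $f_k(\Sigma(\E))=\Sigma(\E_k)$. Both $f_k\circ\gamma$ and $f_k^{-1}\circ c_k=\gamma\circ\varphi_k^{-1}$ are of class $C^{1,1}$, so $f_k$ is a $C^{1,1}$-diffeomorphism.

Now \eqref{main1} follows from \eqref{curve1}. Moreover
\[
\big(\boldsymbol\tau_\E(f_k-\Id)\big)\circ\gamma=w_k\,\gamma'\,,\qquad
\eta_k\le\|f_k-\Id\|_{C^0(\Sigma(\E))}\,,
\]
and $\dist(\gamma(s),\Sigma(\E))\ge\mu$ implies $\dist(s,\pa I)\ge\mu$. So \eqref{main2} and \eqref{main3} follow from \eqref{curve2}. The constant $C_0$ is determined by the constants $C(\gamma,9\Lambda)$ of Lemma \ref{lem curve} and by the equivalence of norms in section \ref{sec networks}, for the finitely many curves of $\E$. It therefore depends only on $\Lambda$ and $\E$.
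\end{proof}

\end{document}
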